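\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lem}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\sect}[1]{\bigskip\emph{#1 ---}\ }

\begin{document}

\title{Nodal density of states of Weyl semimetals with dilute impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated impurity generically leaves the density of states (DoS) at a Weyl node equal to zero. This has been taken as evidence that the node survives disorder. Later work found a finite DoS from impurities of near-critical strength, but neglected scattering between them. We prove that at small concentration $n$ the nodal DoS of the infinite system is $(A_k+o(1))\,n^k$, where $k$ is the smallest number of impurities that can jointly bind a zero mode and $A_k$ is an explicit integral over such clusters. The result includes multiple scattering to all orders and holds at arbitrarily fine energy resolution. It shows that impurities far too weak to bind a state individually still fill the node.
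\end{abstract}

\maketitle

\emph{Introduction ---} The density of states of a clean Weyl semimetal vanishes quadratically at the band touching point. Short range disorder is perturbatively irrelevant there, which suggests a stable semimetal, separated from a metal by a transition with order parameter $\nu(0)$~\cite{Fradkin,SR}. Whether this picture survives beyond perturbation theory has been debated for more than a decade.

Nandkishore, Huse and Sondhi argued that rare potential wells bind zero modes and make $\nu(0)$ finite~\cite{NHS}, and simulations support them~\cite{Pixley,WilsonNum}. Buchhold, Diehl and Altland objected that zero modes occur only on a set of potentials of measure zero~\cite{BDA}. They analyzed box potentials, Gaussian disorder and groups of point impurities, and concluded in each case that $\nu(0)=0$. For Gaussian disorder, Wilson has since recomputed the fluctuations around a single instanton and obtained a finite prefactor~\cite{Wilson}. For box potentials, Santos Pires \emph{et al.} showed that a continuous distribution of depths gives a nodal DoS linear in the concentration~\cite{Pires}. Their calculation treats one impurity at a time, and it led them to conclude that dilute impurities destabilize the node only if the distribution covers a critical depth. On the other hand, two point scatterers can bind a state where one cannot~\cite{ZS,BDA}, and a self-consistent treatment of identical resonant impurities gives a square root of the concentration~\cite{Holder}.

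The obstacle to a controlled answer is that the zero modes decay only as $1/r^2$. They hybridize with each other and with the continuum, and the usual small parameter $1/k_Fl$ is absent at the node. Cluster expansions apply to the DoS smeared over a fixed energy window~\cite{Klopp}, but they cannot exclude a narrow dip at zero energy, which is the point in dispute.

In this paper we determine the nodal DoS of a dilute system, including its prefactor, with the infinite volume and zero width limits taken before the dilute limit. We first describe the result for box potentials and then state it for general impurities. The proof has three parts. We will a) bound the amplitudes of low energy states by averaging over a collective shift of many impurity strengths, b) show that nonresonant impurities leave the cone intact down to energies that are arbitrary powers of the concentration, and c) evaluate the weight left on the resonant clusters.

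\sect{Box potential} We set $\hbar$, the velocity and the spacing of the impurity sites to one, and consider a single cone,
\begin{equation}
H=H_0+V,\qquad H_0=-i\sigma\cdot\nabla,\qquad V(x)=\sum_{j\in X}\lambda_j u_j(x),\qquad u_j(x)=u(x-j).
\end{equation}
Each site of $\mathbb Z^3$ belongs to $X$ independently with probability $n$. The strengths $\lambda_j$ are independent, with an even density $\rho$ supported in $[-\Lambda,\Lambda]$. We write $\nu_\epsilon$ for the number of states per volume of the infinite system in $[-\epsilon,\epsilon]$, divided by $2\epsilon$.

Let $u$ be the indicator function of the ball $|x|<b$. In the channel of total angular momentum $l-\frac12$, a zero mode of one well has radial components $\mathrm j_{l-1}(|\lambda|r)$ and $\mathrm j_l(|\lambda|r)$ inside the ball. Outside, only the second is present, and it decays as $r^{-l-1}$. Hence $|\lambda|b$ must be a positive zero $x_{lm}$ of the spherical Bessel function $\mathrm j_{l-1}$, and the degeneracy is $2l$~\cite{NHS,Pires}. The squared norm is $b^3\mathrm j_l(x_{lm})^2$ inside the ball and $1/(2l-1)$ times that outside. A change of depth therefore moves the resonance at the rate $(2l-1)/2l$.

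Although exactly critical wells have probability zero, the fraction of wells with a resonance in $[-\epsilon,\epsilon]$ is proportional to $\epsilon$. Counting them for both signs of $\lambda$, in the spirit of Ref.~\cite{Pires}, suggests
\begin{equation}\label{box}
\nu(0)\simeq A_1n,\qquad A_1=\sum_{l,m\ge1}\frac{8l^2}{2l-1}\,\rho(x_{lm}/b).
\end{equation}
For $\pi<\Lambda b<4.49$ this is $A_1=8\rho(\pi/b)$. The theorem below shows that Eq.~\eqref{box} is asymptotically exact. It also covers $\Lambda b<\pi$, where $A_1=0$ and the DoS is nevertheless finite.

\sect{Multiple impurities} From now on $u\ge0$ is any bounded, even, lower semicontinuous function with $u(0)>0$ that vanishes for $|x|\ge b$. We fix $b_0>0$ such that $u$ is bounded below on $|x|\le b_0$. We assume that $\rho$ has finite Fisher information, $4\int_{\mathbb R}|(\sqrt\rho)'|^2<\infty$. An example is $\rho\propto(\Lambda^2-\lambda^2)^2$.

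For a finite set of sites $S$, let $V_S=\sum_{j\in S}\lambda_ju_j$, $W_S=\sum_{j\in S}u_j$ and $\rho_S=\prod_{j\in S}\rho(\lambda_j)$. A zero mode is an $L^2$ solution of $(H_0+V_S)\varphi=0$. Let $k$ be the least $|S|$ for which a zero mode exists with all $|\lambda_j|\le\Lambda$. Let $\Lambda_m$ be the infimum of $\max_j|\lambda_j|$ over configurations with $|S|\le m$ that have a zero mode.

Write the strengths on $S$ as $\lambda=\mu+t\one$, where $\one=(1,\dots,1)$ and $\mu$ vanishes on one chosen site. At fixed $\mu$, zero modes occur at discrete values $t_v$. Choose a basis $\varphi_v$ of these modes with $\langle\varphi_v,W_S\varphi_{v'}\rangle=\delta_{vv'}$, and define
\begin{equation}\label{Ak}
A_k=\sum_{|S|=k}\int d^{k-1}\mu\,\sum_v\rho_S(\mu+t_v\one)\,\|\varphi_v\|^2 ,
\end{equation}
where $S$ is counted modulo lattice translations. For a box and $k=1$ this is Eq.~\eqref{box}.

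\lem{Theorem} \emph{Fix $\gamma>k/2$. As $n\to0$, uniformly in $0<\epsilon\le n^\gamma$,}
\begin{equation}\label{main}
\nu_\epsilon=\bigl(A_k+o(1)\bigr)\,n^k .
\end{equation}
\emph{Both $k$ and $A_k$ are finite for every $\Lambda>0$, and $k\asymp\Lambda^{-3}$ as $\Lambda\to0$. If $\rho>0$ on $(-\Lambda,\Lambda)$ and $\Lambda$ is not one of the thresholds $\Lambda_m$, then $A_k>0$.}
\medskip

In particular, Eq.~\eqref{main} holds for the upper and lower limits of $\nu_\epsilon$ as $\epsilon\to0$ at fixed $n$. The exponent $k/2$ marks the energy at which the clean DoS, $E^2/2\pi^2$, becomes comparable to $n^k$.

We first prove the statements about $k$ and $A_k$. The kernel of $G=H_0^{-1}$ is $i\sigma\cdot x/4\pi|x|^3$, and zero modes are the solutions of $\varphi=-GV_S\varphi$. On $L^2(\{W_S>0\})$ the operator $K=W_S^{1/2}GW_S^{1/2}$ is compact and self-adjoint. It is also injective, as one sees by applying $H_0$ on the open set $\{W_S>0\}$. With $h=\sum_j\mu_ju_j/W_S$, the $t_v$ are the eigenvalues of the self-adjoint operator $\mathcal A=-K^{-1}-h$. The eigenvectors $v$ are related to the zero modes by
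\begin{equation}\label{BS}
v=W_S^{1/2}\varphi_v,\qquad \varphi_v=-GW_S^{1/2}(h+t_v)v .
\end{equation}
The $t_v$ depend continuously on $\mu$. A zero mode with all $|\lambda_j|<\Lambda$ therefore persists on an open set of $\mu$, which gives $A_k>0$.

Let $\chi_S$ be the indicator of $\{W_S>0\}$. There are constants $C$ and $d_0$ such that, for all $|\lambda_j|\le\Lambda$,
\begin{equation}\label{inert}
\|(1+\chi_SGV_S)^{-1}\|\le C\qquad\text{if } |S|<k,\ \text{ or if } |S|=k \text{ and }\operatorname{diam}S>d_0 .
\end{equation}
Otherwise there is a sequence of counterexamples in which the strengths converge and $S$ splits into groups of fixed shape that recede from each other. Each group has fewer than $k$ sites. The operators then converge to a direct sum that is invertible by the Fredholm alternative, a contradiction. Thus only finitely many shapes enter Eq.~\eqref{Ak}, and $A_k<\infty$.

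The Hardy--Littlewood--Sobolev inequality gives $\|\varphi\|_3\le C\|V_S\|_3\|\varphi\|_3$ for a zero mode, so $\Lambda_m\ge cm^{-1/3}$. Conversely, let $S$ be the set of sites in a ball of large radius $r$. Take a smooth spinor $f$ supported in the unit ball with $\langle f,Gf\rangle\ne0$, and let $g$ be the sum over $j\in S$ of $f(j/r)$ times a normalized bump of radius $b_0$ at $j$. Then $\|W_S^{-1/2}g\|^2\le Cr^3$, while $\langle g,Gg\rangle=r^4(\langle f,Gf\rangle+o(1))$. So $\|K\|\ge cr$, and equal strengths of modulus $1/\|K\|$ bind a zero mode. This proves $\Lambda_m\asymp m^{-1/3}$, and hence $k\asymp\Lambda^{-3}$.

For boxes one also has $\Lambda_2<\Lambda_1=\pi/b$. Indeed, the tail of the zero mode of one well does not vanish on a second, disjoint well, so adding that well strictly increases $\|K\|$. Just below the critical depth the nodal DoS is therefore of order $n^2$.

\sect{Averaging over impurity strengths} We prove Eq.~\eqref{main} on a torus of side $L$, uniformly for all $L$ sufficiently large in terms of $n$ and $\epsilon$. Weak convergence of the DoS measures then gives the infinite volume statement. The symbol $\lesssim$ hides constants and powers of $\ln(1/n)$, and $c$ denotes positive constants. An event is \emph{overwhelming} if its complement has probability $O(n^\infty)$, that is, smaller than every power of $n$. We set
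\begin{equation}
R=n^{-1/12k},\qquad \zeta=\ln^2(1/n).
\end{equation}

We also need a \emph{planted} ensemble. In it, a fixed shape $S$ with $|S|=k$ is placed near the origin, and all other sites within distance $R$ of it are empty. Its strengths are $\mu+t\one$, with fixed $|\mu_j|\le2\Lambda$ and with $t$ uniform on $[-T,T]$. Here $X$ denotes the remaining impurities, and constants may depend on $T$. Everything in this section holds in both ensembles.

Let $\psi$ stand for the collection of normalized eigenfunctions with energy in $[-\epsilon,\epsilon]$, each multiplied by $(2\epsilon)^{-1/2}$. Quadratic expressions in $\psi$ are summed over the collection. Replacing $\psi$ by $H\psi$ in a squared linear expression thus gains a factor $\epsilon^2$. With $Q_z$ the unit cell at $z$, put
\begin{equation}
\nm f^2=\sup_z\E\int_{Q_z}|f|^2,\qquad \nu=\nm\psi^2 .
\end{equation}
Convolution with $g$ increases $\nm\cdot$ by at most a factor $C\|g\|_1$. In the original ensemble, $\nm f^2=L^{-3}\E\|f\|^2$ for translation covariant $f$, and $\nu$ is the finite volume version of $\nu_\epsilon$. Since $V$ is bounded, the usual local trace estimate gives $\int_{Q_z}|\psi|^2\le C/\epsilon$. In particular $\nu<\infty$.

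Fix a smooth decreasing function $\omega$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $G_r$ have kernel $G(x)\omega(|x|/r)$. Differentiation gives the mean value identity
\begin{equation}\label{mv}
1=M_r+G_rH_0,\qquad \|G_r\|\le r,
\end{equation}
where $M_r$ is convolution with the probability density $m_r(x)=-\omega'(|x|/r)/4\pi r|x|^2$. We abbreviate $M=M_{R/4}$ and $G_*=G_{R/4}$.

The first lemma combines spectral averaging~\cite{KS,CH} with a simultaneous shift of many strengths. Such shifts were used for Wegner estimates by Chulaevsky~\cite{Chul}. Their advantage is that $N$ impurities cost only a factor $\sqrt N$.

\lem{Lemma 1} \emph{(a) Let $W\ge0$ be bounded and $\phi\in L^2(\{W>0\})$. For the family of operators $H+tW$,}
\begin{equation}\label{sum}
\int_{\mathbb R}dt\,|\langle\phi,W^{1/2}\psi\rangle|^2=\|\phi\|^2 .
\end{equation}
\emph{(b) Condition on everything except the strengths on a set $S\subset X$. Suppose these are independent, with Fisher informations $F_j$. For fixed $f$, and for $U=W_S$ or $U=V_S$,}
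\begin{equation}\label{coll}
\E|\langle f,U\psi\rangle|^2\le C\Bigl(\sum_{j\in S}F_j\Bigr)^{1/2}\int W_S|f|^2 .
\end{equation}
\emph{(c) If $S=\{j\}$ and $0\le Y\le1$ is Lipschitz in $\lambda_j$ with constant $C_Y$, then}
\[
\E\,Y^2|\langle f,u_j\psi\rangle|^2\le(F_j^{1/2}+2C_Y)(\E Y^2)^{1/2}\int u_j|f|^2 .
\]

\pf For $\operatorname{Im}z>0$ let $B=W^{1/2}(H-z)^{-1}W^{1/2}$, which has strictly positive imaginary part. The function
\[
g(w)=\langle\phi,W^{1/2}(H+wW-z)^{-1}W^{1/2}\phi\rangle=\langle\phi,B(1+wB)^{-1}\phi\rangle
\]
is analytic for $\operatorname{Im}w\le0$ and has $\operatorname{Im}g\ge0$ there. Moreover $wg(w)\to\|\phi\|^2$ as $w\to-i\infty$. The Herglotz representation gives $\int dt\,\operatorname{Im}g(t)=\pi\|\phi\|^2$ for every $z$. The $t$-integrated spectral measure of $W^{1/2}\phi$ thus has a constant Poisson integral, so it equals $\|\phi\|^2dE$. This is (a).

For (b), split the space of strengths into the lines $\mu+t\one$. On each line, bound the joint density $p$ by $\int|\partial_tp|\,dt$ and apply (a). For $U=V_S$, first write $V_S=(h+t)W_S$, with $h$ and $t$ bounded. The remaining integral $\int|\partial_tp|$ is the mean modulus of a sum of independent centered variables with variances $F_j$, so it is at most $(\sum F_j)^{1/2}$. For (c), apply the same argument to $pY^2$. \hfill$\square$
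\medskip

For the planted impurities, Eq.~\eqref{sum} gives Eq.~\eqref{coll} with a constant prefactor.

A small probability does not by itself make an event negligible, since $|\psi|^2$ can be as large as $1/\epsilon$. The next lemma deals with this. It remains valid if the impurities carry marks, given which the strengths are independent with $F_j\le n^{-C}$.

\lem{Lemma 2} \emph{Let $0\le Y\le1$ be independent of $t$ and Lipschitz in each $\lambda_j$ with constant $n^{-C}$. If $\E Y^2=O(n^\infty)$, then for every $z$}
\begin{equation}
\E\,Y^2\int_{Q_z}|\psi|^2\le n^c\nu+O(n^\infty).
\end{equation}

\pf For $\epsilon\ge n^2$ the bound $C/\epsilon$ suffices, so let $\epsilon<n^2$. Let $d$ be the least power of two such that some $j\in X$ lies within distance $d$ of $z$. A given value of $d$ has probability at most $Ce^{-cnd^3}$. The values $d>\epsilon^{-1/4}$ therefore contribute at most $C\epsilon^{-1}e^{-c\epsilon^{-1/4}}=O(n^\infty)$.

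For the other values put $r=Rd^2$. Equation~\eqref{mv} gives, for $x\in Q_z$,
\begin{align*}
\psi(x)={}&G_{1/R}H_0\psi(x)+\bigl[M_r\psi(x)-M_r\psi(j)\bigr]+M_{b_0}\psi(j)\\
&+(G_r-G_{1/R})H_0\psi(x)-(G_r-G_{b_0})H_0\psi(j).
\end{align*}
The first term has mean square $\lesssim R^{-2}\nu$. The square of the bracket is at most $C(d/r)^2$ times the average of $|\psi|^2$ over the ball of radius $2r$ around $z$. Summed over $d$, this also gives $\lesssim R^{-2}\nu$.

In the second line insert $H_0\psi=H\psi-V\psi$. The kernels have squared $L^2$ norm $\lesssim R$, so the terms with $H\psi$ contribute $\lesssim\sum_dRr^3\epsilon^2\nu\le n^c\nu$. What remains, including $M_{b_0}\psi(j)$, is a sum of $O(r^3)$ expressions $\langle f,u_i\psi\rangle$ with bounded coefficients and $\int u_i|f|^2\lesssim R$. By Lemma 1(c), or Eq.~\eqref{sum} for the planted wells, and Cauchy--Schwarz, these contribute at most $n^{-C}\sum_dr^6e^{-cnd^3}(\E Y^2)^{1/2}=O(n^\infty)$. \hfill$\square$
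\medskip

The third lemma uses isolated impurities as probes. It shows that a slowly varying wave cannot carry much DoS.

\lem{Lemma 3} \emph{Let $n^{-2/5}\le r\le n^{-k-1}$. For any decomposition $M\psi=f_1+f_2$,}
\begin{equation}\label{probe}
\nm{M\psi}^2\lesssim(nr^3)^{-1/2}+r^2\nm{\nabla f_1}^2+\nm{f_2}^2+n^c\nu+O(n^\infty).
\end{equation}

\pf Fix a cell $Q_z$ and put $r_1=n^{-1/3}$. Call $j\in X$ a probe if $|j-z|\le r$ and no other impurity lies within $2r_1$ of it. Each cube of side $5r_1$ independently holds a single, centrally placed impurity with probability at least $c$. So the number $N$ of probes exceeds $cnr^3$ on an overwhelming event, and Lemma 2 disposes of the complement.

On this event $w=N^{-1}\sum_jm_{r_1}(\cdot-j)$, summed over the probes, is a probability density bounded by $Cr^{-3}$. By Eq.~\eqref{mv},
\[
M_{r_1}M\psi(j)=M_{b_0}\psi(j)-\Gamma H_0\psi(j),\qquad \Gamma=G_{r_1}-G_{b_0}+M_{r_1}G_* .
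\]
The kernel of $\Gamma$ is bounded in $L^\infty$ and in $L^2$, and within its range $V=\lambda_ju_j$. Thus $\int w\,M\psi$ consists of two functionals of the form \eqref{coll}, each with $\int W_S|f|^2\lesssim1/N$, and a term linear in $H\psi$. The former have mean square $\lesssim N^{-1/2}$. The latter has mean square $\lesssim N^{-1}r^3\epsilon^2\nu\lesssim\epsilon^2\nu/n\le n^c\nu$, because $\gamma>1/2$.

It remains to compare $M\psi(x)$ with $\int w\,M\psi$ for $x\in Q_z$. For $f_1$, integrate the gradient along straight segments and use $w\le Cr^{-3}$. For $f_2$, use this bound directly. Minkowski's inequality gives the second and third terms of Eq.~\eqref{probe}. \hfill$\square$

\sect{Inert background} We return to the original ensemble. Link two impurities if their distance is at most $R$, and call the connected components clusters. The number of connected sets of $m$ sites through a given site is at most $(CR^3)^{m-1}$. Impurities in clusters of more than $k$ sites therefore have density $\lesssim n^{k+1}R^{3k}=n^{k+3/4}$.

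For $k\ge2$, a cluster is \emph{inert} if it is covered by Eq.~\eqref{inert}, and we put $a=1$. For $k=1$ we put $a=R^{-1/2}$ and mark each impurity independently with probability $\beta(\lambda_j)$. Here $\beta\in[a,1]$ is even, equals $1$ within distance $a$ of the critical strengths of a single well, and equals $a$ beyond distance $2a$. We choose it so that $\sqrt\beta$ and $\sqrt{1-\beta}$ have Lipschitz constant $C/a$. The marking probability is then of order $a$, and given the marks, $F_j\lesssim a^{-2}$. The inert clusters are now the unmarked single impurities. Since $K$ is self-adjoint, they obey Eq.~\eqref{inert} with $C/a$ in place of $C$.

All other impurities are \emph{active}. Their density is $\lesssim n_a\equiv an^k$. We write $V=V_\bg+V_\act$ for the inert and active parts, and define
\begin{equation}
H_\bg=H_0+V_\bg,\qquad \Phi_\kappa=-i\kappa(H_\bg-i\kappa)^{-1},\qquad \Delta_\kappa=\Phi_\kappa-\Phi^0_\kappa,
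\end{equation}
where $\Phi^0_\kappa$ is the same function of $H_0$. Both $\Phi_\kappa$ and $\Phi^0_\kappa$ are contractions.

Conjugation with an exponential weight gives the Combes--Thomas bound~\cite{CT}: the block of $\Phi_\kappa$ between two sets at distance $r$ has norm at most $2e^{-\kappa r/2}$. Up to $O(n^\infty)$, the rows of $\Phi_\kappa$ in a region thus depend only on the potential within distance $\zeta/\kappa$ of it. We may therefore study them on a smaller torus of side $L_0=\lceil n^{-k-2}\rceil$. As in quantitative homogenization~\cite{AKM}, we proceed by induction on scales.

\lem{Lemma 4} \emph{Let $\delta=R^{-1/2}$, $\kappa_0=\zeta/R$ and $n^{k+1}\le\kappa\le\kappa_0$. On the torus of side $L_0$, the event $\|\Delta_\kappa\|\lesssim\delta$ is overwhelming.}

\pf Start at $\kappa=\kappa_0$. Let $G^\kappa=(H_0-i\kappa)^{-1}$, and let $\chi$ be the indicator of the inert wells. Different clusters are coupled by $G^\kappa$ only to order $n^\infty$. Within a cluster, the kernel of $G^\kappa$ differs from that of $G$ by $O(\kappa/|x|)$. Since $\kappa\ll a$, Eq.~\eqref{inert} gives $\|(1+\chi G^\kappa V_\bg)^{-1}\|\lesssim1/a$. The Schur test applied to the kernel $e^{-\kappa|x|}/4\pi|x|$ of $G^\kappa G^{\kappa\dagger}$ gives $\|\chi G^\kappa\|\le C$. The resolvent identity now yields $\|\Delta_{\kappa_0}\|\lesssim\kappa_0/a\lesssim\delta$.

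Assume the claim for $\Delta=\Delta_\kappa$, and let $\kappa'=s\kappa$ with $\delta^{1/2}\le s<1$. The contraction $J=s+(1-s)\Phi_{\kappa'}$ equals $s[1-(1-s)\Phi_\kappa]^{-1}$, and the same holds for its clean counterpart $J_0$. Subtracting the two gives
\begin{equation}\label{step}
\Delta_{\kappa'}=s^{-1}J\Delta J_0=s^{-1}J_0\Delta J_0+s^{-1}(1-s)\Delta_{\kappa'}\Delta J_0 .
\end{equation}
Since $\|\Delta\|\ll s$, the last term can be absorbed on the left. Let $P$ be $\Phi^0_{\kappa'}$ restricted to momenta $|p|\le1$. Then $\|J_0-(1-s)P\|\le2s$, so it suffices to prove $\|P\Delta P\|\lesssim s\delta$.

Tile the torus by cubes $\Omega$ of side $\xi\simeq(k+2)\zeta/\kappa$, with a multiple of six along each axis. Let $\tilde\Omega$ be the concentric cube of three times the side. Define $Z_\Omega=1_\Omega\Delta1_{\tilde\Omega}$, computed with $V_\bg$ restricted to $\tilde\Omega$. Then $\Delta=\sum_\Omega Z_\Omega+O(n^\infty)$. Whether an impurity is inert is decided within distance $kR$, so the $Z_\Omega$ fall into $6^3$ families of independent operators. Set $Z_\Omega$ to zero when its norm exceeds twice the inductive bound. This changes nothing on an overwhelming event, and it changes expectations by $O(n^\infty)$.

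\emph{Fluctuations.} We have $\|1_{\tilde\Omega}P\|\lesssim s$. Indeed, momenta above $\kappa$ contribute at most $s$ in norm, and those below $\kappa$ have squared Hilbert--Schmidt norm $\lesssim\xi^3\kappa'^2\kappa\lesssim s^2$. The same holds for $P^\dagger$. The centered matrices $Y_\Omega=P(Z_\Omega-\E Z_\Omega)P$ therefore satisfy
\[
Y_\Omega Y_\Omega^\dagger\lesssim s^2\delta^2\,P1_\Omega P^\dagger,\qquad Y_\Omega^\dagger Y_\Omega\lesssim s^2\delta^2\,P^\dagger1_{\tilde\Omega}P .
\]
We use the matrix Hoeffding inequality (Theorem 1.3 of Ref.~\cite{Tropp}). It states that for independent centered Hermitian $D\times D$ matrices with $Y_i^2\le B_i^2$ and deterministic $B_i$, the largest eigenvalue of $\sum Y_i$ exceeds $\tau$ with probability at most $D\exp(-\tau^2/8\|\sum B_i^2\|)$. Apply it to the Hermitian dilations in each family, with $D\lesssim L_0^3$. This gives $\|P(\Delta-\E\Delta)P\|\lesssim s\delta$ on an overwhelming event.

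\emph{Mean.} The operator $\E\Delta$ is lattice periodic, so on $|p|\le1$ it acts as a $2\times2$ matrix $\bar\Delta(p)$. The decomposition into the $Z_\Omega$ gives $\|\bar\Delta(p)-\bar\Delta(0)\|\lesssim|p|\xi\delta+O(n^\infty)$. Let $e$ be a normalized constant spinor, so that $\Phi^0_\kappa e=e$. The identity $\Phi_\kappa+\Phi_\kappa^\dagger=2\Phi_\kappa^\dagger\Phi_\kappa$ gives
\[
\operatorname{Re}\langle e,\Delta e\rangle=-\|\Delta e\|^2 .
\]
Because $u$, $\rho$ and $\beta$ are even, spatial inversion maps $H_\bg$ to an operator with the law of $-H_\bg$. It thus maps $\Phi_\kappa$ to $\Phi_\kappa^\dagger$ in law, and $\E\langle e,\Delta e\rangle$ is real. Hence $\|\bar\Delta(0)\|\lesssim\delta^2$, and
\[
\|P\,\E\Delta\,P\|\lesssim\sup_p\frac{\kappa'^2}{\kappa'^2+p^2}\bigl(\delta^2+|p|\xi\delta\bigr)\lesssim s\delta .
\]
This completes the step. Each step loses only powers of $\ln(1/n)$, and the number of steps needed is bounded in terms of $k$. \hfill$\square$

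\lem{Lemma 5} \emph{Let $\kappa$ be as in Lemma 4, and let $\mathcal G=M(H_\bg-i\kappa)^{-1}$. On the torus of side $L$,}
\begin{equation}\label{cons}
\nm{\Delta_\kappa\psi}^2\le n^c\nu+O(n^\infty),\qquad
\E\int_{Q_0}dx\int_{|y-x|\ge r}dy\,|\mathcal G(x,y)|^2\lesssim\frac1{r+R}\quad(r\ge0).
\end{equation}

\pf Let $\Omega$ be a cube of side $\zeta/\kappa$. By locality and Lemma 4, $\|1_\Omega\Delta_\kappa\|\le\delta'+2Y$ with $\delta'\lesssim\delta$, where $Y=\frac12(\|1_\Omega\Delta_\kappa\|-\delta')_+$ satisfies the hypotheses of Lemma 2. The part of $\psi$ outside $\tilde\Omega$ contributes $O(n^\infty)\nu$ by Combes--Thomas. Applying Lemma 2 to each cell of $\tilde\Omega$ proves the first bound.

For the second we may work on the small torus. Let $\kappa\le E\le\kappa_0$. A unit vector $f$ in the spectral subspace $|H_\bg|\le E$ has $\|\Phi_Ef\|\ge1/\sqrt2$. If it had no Fourier components with $|p|\le2E$, it would also have $\|\Phi_E^0f\|\le1/\sqrt5$, contrary to Lemma 4. So $H_\bg$ has at most $CE^3L_0^3$ eigenvalues in $[-E,E]$, for all dyadic $E$ in this range, on an overwhelming event. For any function $g$,
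\[
L_0^{-3}\|Mg(H_\bg)\|_{\rm HS}^2\le L_0^{-3}\!\sum_{|E_i|\le\kappa_0}\!|g(E_i)|^2+CR^{-3}\sup_{|E|>\kappa_0}|g(E)|^2 .
\]
For $g=(E-i\kappa)^{-1}$ this is $\lesssim1/R$, which settles $r\le R$.

For $R\le r\le\zeta/\kappa$ put $\kappa_r=\zeta/r$. The kernel of $M(H_\bg-i\kappa_r)^{-1}$ is negligible beyond distance $r$, so we may take $g=(E-i\kappa)^{-1}-(E-i\kappa_r)^{-1}$. Then $|g|^2\le\kappa_r^2/[(E^2+\kappa^2)(E^2+\kappa_r^2)]$, and the bound is $\lesssim\kappa_r$. Larger $r$ are covered by Combes--Thomas. \hfill$\square$

\sect{Long wavelengths} We can now show that wavelengths above $R$ carry a negligible part of the DoS:
\begin{equation}\label{low}
\nm{M\psi}^2\le n^c(\nu+n^k).
\end{equation}
Since $H_\bg\psi=H\psi-V_\act\psi$, we have $M\psi=f_1+f_2$ with
\begin{equation}\label{split}
f_1=M\Phi^0_\kappa\psi,\qquad f_2=M\Delta_\kappa\psi+\mathcal GH\psi-\mathcal GV_\act\psi,\qquad \nm{\nabla f_1}^2\le\kappa^2\nu .
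\end{equation}
The last term of $f_2$ is the sum of the tails of all resonances, and it describes their long range hybridization. To bound it, split the active impurities into those with $|j|\le2R$ and dyadic shells $r<|j|\le2r$. Let $N_r$ be the number in one group and $V_r$ their potential. The kernel $\mathcal G$ does not depend on the active strengths. Equation~\eqref{coll} therefore gives, for $x\in Q_0$,
\begin{equation}\label{shell}
\E|\mathcal GV_r\psi(x)|^2\lesssim a^{-1}\,\E\Bigl[\sqrt{N_r}\sum_j\int u_j(y)|\mathcal G(x,y)|^2dy\Bigr],
\end{equation}
with $j$ running over the group.

Deleting an active cluster of $m$ sites leaves $V_\bg$ unchanged. The original configuration is at most $(2n)^m$ times as likely as the new one, with a further factor $O(a)$ for a marked single impurity. Sum over the clusters through $j$, or over pairs of clusters. For every nonnegative function $f$ of $V_\bg$ this gives
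\[
\E[f\,1_{j\text{ active}}]\lesssim n_a\E f,\qquad \E[f\,1_{j\text{ active}}N_r]\lesssim n_a(1+n_ar^3)\,\E f .
\]
By Cauchy--Schwarz and Eq.~\eqref{cons}, the integral of Eq.~\eqref{shell} over $Q_0$ is then $\lesssim n^k(1+n_ar^3)^{1/2}/r$, where $r=R$ for the innermost group. Shells beyond $\zeta/\kappa$ contribute $O(n^\infty)$, and there are only logarithmically many others. Together with Lemma 5,
\begin{equation}\label{f2}
\nm{f_2}^2\lesssim\bigl[n^c+(\epsilon/\kappa)^2\bigr]\nu+n^k\bigl[R^{-1}+(n_a/\kappa)^{1/2}\bigr].
\end{equation}

Now choose
\[
(\kappa_*,r_*)=\bigl(n^{k-1/6},\,n^{-k+1/4}\bigr)\quad(k\ge2),\qquad (\kappa_*,r_*)=\bigl(na^{1/2},\,n^{-1}a^{-1/4}\bigr)\quad(k=1).
\]
In both cases $n_a/\kappa_*$, $\kappa_*r_*$ and $n^{-k}(nr_*^3)^{-1/2}$ are positive powers of $n$. Put $\alpha=(2\gamma-k)/7$. If $\epsilon\le n^\alpha\kappa_*$, then Lemma 3 and Eq.~\eqref{f2}, with $\kappa=\kappa_*$ and $r=r_*$, prove Eq.~\eqref{low}.

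For larger $\epsilon$ take $\kappa=\epsilon n^{-\alpha}$ and $r=n^\alpha/\kappa$. Equation~\eqref{mv} gives $\nm{f_1}\le\nm{M_r\psi}+r\kappa\sqrt\nu$. Bessel's inequality gives $\nm{M_r\psi}^2\lesssim r^{-3}/\epsilon=\epsilon^2n^{-6\alpha}\le n^{k+\alpha}$. With Eq.~\eqref{f2}, this again proves Eq.~\eqref{low}.

\sect{Resonant clusters} By Eqs.~\eqref{mv} and \eqref{low},
\begin{equation}\label{local}
\psi=-\sum_{\text{clusters }S}G_*V_S\psi+\eta,\qquad \eta=M\psi+G_*H\psi,\qquad \nm\eta^2\le n^c(\nu+n^k).
\end{equation}
The terms of the sum have disjoint supports, so their weights add. There are three kinds of clusters.

Consider first those covered by Eq.~\eqref{inert}. On their wells, $(1+\chi_SG_*V_S)\chi_S\psi=\chi_S\eta$. Since $\|\chi_S(G-G_*)\chi_S\|\lesssim R^{-2}$ and $\|G_*\chi_S\|\le C$, their total weight is $\lesssim\nm\eta^2$.

For clusters of more than $k$ sites, split $G_*=G_{1/R}+(G_*-G_{1/R})$. The first part contributes $\lesssim R^{-2}\nu$. The second has squared kernel norm $\lesssim R$ and reaches $O(R^3)$ sites. By Eq.~\eqref{coll} it contributes $\lesssim R^{5/2}n^{k+3/4}=o(n^k)$.

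There remain finitely many shapes with $|S|=k$ and $\operatorname{diam}S\le d_0$. Each occurs as a cluster with density $n^k(1+o(1))$. Its weight per occurrence is
\begin{equation}\label{weight}
\int d^{k-1}\mu\int dt\,\rho_S(\mu+t\one)\,\E_t\|G_*V_S\psi\|^2,
\end{equation}
where $\E_t$ is the planted average at fixed $t$. We must show that the environment cannot shift the resonance, in particular not out of the support of $\rho_S$. For this reason the planted ensemble allows any $T$.

\lem{Lemma 6} \emph{In the planted ensemble, for each fixed $T$, one has $\nm\psi\le C$ and $\nm\eta\to0$ as $n\to0$, uniformly in $\mu$, $\epsilon$ and $L$.}

\pf Take $\ell=n^{-1/2}$, $f_1=M_\ell\psi$ and $f_2=(G_\ell-G_*)H_0\psi$. In $f_2$, the term with $H\psi$ contributes $\lesssim\ell^2\epsilon^2\nu$. The random impurities contribute $\lesssim\ell^{3/2}n/R$ by Eq.~\eqref{coll}, and the planted ones $\lesssim R^{-4}$ by Eq.~\eqref{sum}. Also $\nm{\nabla f_1}^2\lesssim\nu/\ell^2$. Lemma 3 with $r=n^{-2/5}$ gives $\nm{M\psi}^2\le n^c(1+\nu)$, and the same bound follows for $\nm\eta^2$.

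For a small constant $\tau$, write $\psi=\eta-G_\tau V\psi-(G_*-G_\tau)V\psi$. The second term has mean square at most $C\tau^2\nu$. The third has mean square at most $C\tau^{-1}(1+R^{3/2}n)$, by the same two estimates as above. Choosing $\tau$ small and using $\nu<\infty$ gives $\nu\le C$. \hfill$\square$
\medskip

Fix $\mu$, and put $W=W_S$ and $y=W^{1/2}\psi$. Between the wells of $S$, the kernels of $G_*$ and $G$ agree. Hence
\begin{equation}\label{approx}
y+K(h+t)y=e\equiv W^{1/2}\eta,\qquad \int_{-T}^Tdt\,\E_t\|e\|^2\to0\quad\text{for every }T .
\end{equation}
For a unit eigenvector $v$ of $\mathcal A$, the sum rule \eqref{sum} says that $p_v(dt)=\E_t|\langle v,y\rangle|^2dt$ is a probability measure on $\mathbb R$. Pairing Eq.~\eqref{approx} with $K^{-1}v$ gives $(t-t_v)\langle v,y\rangle=\langle K^{-1}v,e\rangle$. So on bounded intervals the mass of $p_v$ concentrates at $t_v$.

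No mass escapes to infinity. To see this, let $\phi$ be smooth with compact support in $\{W>0\}$, and put $g=(H_0+hW)\phi$. Then $t\langle W\phi,\psi\rangle=\langle\phi,H\psi\rangle-\langle g,\psi\rangle$. Equation~\eqref{sum} gives, for every environment,
\[
\int dt\,t^2\,|\langle W^{1/2}\phi,y\rangle|^2\le2\epsilon^2\|W^{-1/2}\phi\|^2+2\|W^{-1/2}g\|^2 .
\]
The vectors $W^{1/2}\phi$ are dense, and by Eq.~\eqref{sum} approximating $v$ by one of them has an error uniform in $n$. The measures $p_v$ are therefore tight, and $p_v\to\delta_{t_v}$ weakly. Polarization within an eigenspace, and Cauchy--Schwarz between different eigenspaces, extend this to
\begin{equation}\label{weak}
\E_t\,\overline{\langle v,y\rangle}\langle v',y\rangle\,dt\to\delta_{vv'}\,\delta_{t_v}
\end{equation}
for an orthonormal eigenbasis.

Let $\Pi$ project on the finitely many $v$ with $|t_v|\le\Lambda$. For $|t|\le\Lambda$, the operator $1+K(h+t)$ is Fredholm and its kernel lies in the range of $\Pi$. By compactness it is bounded below on the orthogonal complement, uniformly in $t$. Moreover $[1+K(h+t)]v=(t-t_v)Kv$. Equation~\eqref{approx} then shows that $(1-\Pi)y\to0$ in mean square on $|t|\le\Lambda$.

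Finally, $\|(G_*-G)W^{1/2}\|\lesssim R^{-1/2}$. By Eq.~\eqref{BS} we may therefore replace $G_*V_S\psi=G_*W^{1/2}(h+t)y$ by $-\sum_{|t_v|\le\Lambda}\langle v,y\rangle\varphi_v$, with an error that vanishes in mean square. Since $\rho_S$ is continuous, Eq.~\eqref{weak} shows that the $t$ integral in Eq.~\eqref{weight} tends to $\sum_v\rho_S(\mu+t_v\one)\|\varphi_v\|^2$. Lemma 6 bounds it uniformly in $\mu$, so the limit commutes with the $\mu$ integral. Summing over shapes gives $A_k$.

Inserting the three contributions into Eq.~\eqref{local}, we obtain
\[
\sqrt\nu=\bigl[A_kn^k+o(n^k)+o(\nu)\bigr]^{1/2}+o\bigl(\sqrt{\nu+n^k}\bigr),
\]
uniformly in $\epsilon\le n^\gamma$ and large $L$. Since $\nu$ is finite, $\nu=(A_k+o(1))n^k$. This proves the theorem. \hfill$\square$

\sect{Summary and Outlook} We have found the leading nodal DoS of a Weyl cone with dilute impurities of bounded, continuously distributed strength. It equals the density of the smallest resonant clusters, each weighted by the inverse rate at which its level crosses zero. For $k=1$ this establishes the single impurity picture of Ref.~\cite{Pires} in the presence of all multiple scattering. For $k\ge2$ it shows that the distribution need not cover any critical strength. As the impurities are weakened, the exponent increases through integer steps and grows as $\Lambda^{-3}$. Away from the steps, and for $\rho$ positive on $(-\Lambda,\Lambda)$, the DoS stays finite at every sufficiently small concentration.

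The observation of Ref.~\cite{BDA} that exact zero modes have probability zero is consistent with this. The DoS is an integral over the hypersurface of such configurations, Eq.~\eqref{Ak}, and the sum rule \eqref{sum} fixes the weight of each crossing, however narrow the resonance is. The uniformity of Eq.~\eqref{main} in $\epsilon$ excludes a dip at any energy scale. In these models $\nu(0)$ thus does not vanish on the weak disorder side and cannot serve as an order parameter.

Our proof uses the symmetry of $u$ and $\rho$ to keep the node at zero energy. It gives no rate for the error in Eq.~\eqref{main}, and it does not address transport or Gaussian disorder. A natural next question is whether collective averaging also controls the instanton gas, and so justifies the prefactor of Ref.~\cite{Wilson}.

\end{document}
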